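\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\numberwithin{equation}{section}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\FF}{F\tilde F}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Three- and four-loop running of the QCD $\theta$ angle and\\
all-order removal of evanescent contributions\\ in the BMHV scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the QCD $\theta$ angle beyond two loops in Yukawa theories regularized in the BMHV scheme. With the gluon as an external field, all evanescent contributions can be absorbed into an effective angle and the four-dimensional couplings, to all orders and for any number of fermions and scalars. In the one-flavor model of Banno et al.\ the effective angle is scale independent to all orders. In general it runs, and we compute the leading running analytically. With colored scalars it starts at three loops. This fixes the universal coefficient left undetermined by Valenti and Vecchi and shows that it is not zero. With only color-singlet scalars it starts at four loops, with a coefficient proportional to $2+3\zeta(3)$.
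\end{abstract}

\section{Introduction}

The neutron electric dipole moment \cite{Abel} requires $|\bar\theta|\lesssim10^{-10}$, where $\bar\theta$ is the rephasing-invariant angle built from the quark mass phases and the coupling
\begin{equation}
{\cal L}\supset\theta_G\frac{\alpha_s}{8\pi}G^a_{\mu\nu}\tilde G^{a\mu\nu}.
\end{equation}
Models that explain this by spontaneously broken $CP$ or $P$ \cite{models} work only if the radiative corrections to $\bar\theta$ are tiny. These corrections have long been estimated from loop-corrected quark masses \cite{EG}. They can also be computed directly from vacuum diagrams in a gluon background \cite{HKOY,BHKO}; see Ref.~\cite{LR} for recent work on a parity model. Throughout, we count the loops of these vacuum diagrams.

A direct calculation in dimensional regularization needs a consistent $\gamma_5$, such as that of Breitenlohner, Maison, 't~Hooft and Veltman (BMHV) \cite{HV,BM}. Banno, Hisano, Kitahara, Ogawa and Osamura \cite{Source} carried it out at two loops for one quark and one real scalar. They found that the evanescent kinetic term of the quark contributes to $\bar\theta$, and that its effects combine with $\theta_G$ into an effective angle that is scale independent at that order. They expected this to persist at higher orders, and they conjectured that $\theta_G$ is inert under chiral rotations. Related finite counterterms were found at one loop in the low-energy effective theory by Naterop and Stoffer \cite{NS}.

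Higher-dimensional operators are known to make $\theta$ run \cite{NS,Born}. For renormalizable theories, Valenti and Vecchi \cite{VV} showed that the first possible term comes from three-loop diagrams (their order $\hbar^2$) and is fixed by one model-independent coefficient. They left the coefficient undetermined, and remarked that no divergent correction to the coefficient of $G\tilde G$ had been found in any renormalizable theory. We know of no later evaluation.

In this paper we consider arbitrary Yukawa matrices $y_i$ coupling Dirac fermions to real scalars $\phi_i$. We construct, to all orders in the Yukawa and scalar couplings, an effective angle $\theta'$ whose running involves no evanescent parameter. In the model of Ref.~\cite{Source} it does not run at any order. In general we find
\begin{equation}
Q\frac{d\theta'}{dQ}=\frac{1}{4(16\pi^2)^2}\,C_{ij}\im\tr\big[y_iy_k^\dagger y_jy_k^\dagger\big]+(\text{four loops}),
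\label{eq:main3}
\end{equation}
where $C$ is the quadratic color Casimir of the scalars and $\tr$ runs over flavor and color. If the scalars are gauge singlets and the fermions are color triplets, this term vanishes and
\begin{equation}
Q\frac{d\theta'}{dQ}=-\frac{8+12\zeta(3)}{(16\pi^2)^3}\,\re\tr_f\big[y_iy_j^\dagger\big]\,\im\tr_f\big[y_iy_k^\dagger y_jy_k^\dagger\big]+(\text{five loops}),
\label{eq:main4}
\end{equation}
where $\tr_f$ runs over flavor only. The construction of $\theta'$ is an application of standard renormalization theory. The two coefficients are our main results.

Section~\ref{sec:L} introduces the Lagrangian, its rephasing properties and a four-dimensional reference scheme. Section~\ref{sec:rad} contains the three- and four-loop calculations. Section~\ref{sec:rem} removes the evanescent contributions, and Section~\ref{sec:con} concludes with a cross-check. One integral is evaluated in the Appendix.

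\section{Lagrangian in BMHV scheme and rephasing invariance}
\label{sec:L}

Let $q$ collect any number of Dirac fermions and $\phi_i$ any number of real scalars, in arbitrary color representations, singlets included. As in Ref.~\cite{Source}, the gluon is an external field, and we take it to be four-dimensional. In $4-2\epsilon$ dimensions,
\begin{align}
{\cal L}={}&\tfrac12(D_\mu\phi_i)^2+\tfrac12\xi^\phi_{ij}\,\hat\partial_\mu\phi_i\hat\partial^\mu\phi_j-V(\phi)+\theta_G\frac{\alpha_s}{8\pi}G\tilde G+\bar q\,i\bar{\sla D}q\nonumber\\
&+\Big[\bar q_L\,\eta\,i\hat{\sla\partial}q_R-\bar q_L(m+y_i\phi_i)q_R+{\rm h.c.}\Big].
\label{eq:L}
\end{align}
Bars and hats on derivatives and Dirac matrices denote four-dimensional and evanescent parts, with $\{\bar\gamma_\mu,\gamma_5\}=[\hat\gamma_\mu,\gamma_5]=0$. The potential is a general renormalizable one, with quartic couplings $\lambda$.

We write $\eta=\eta_0(1+\xi)$ with $\eta_0$ unitary. The matrices $\xi$ and $\xi^\phi$ and the anti-Hermitian part of $\eta_0^\dagger m$ are treated as vertices, to all orders. All parameters are renormalized in the $\overline{\rm MS}$ scheme at the scale $Q$, with Hermitian field renormalization factors. For a color-invariant matrix with flavor blocks $m_R$ we define $\arg\Det m=\sum_R2T(R)\arg\det m_R$, where $T(\mathbf 3)=1/2$.

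Consider unitary flavor rotations $q_{L,R}\to V_{L,R}\,q_{L,R}$, accompanied by
\begin{equation}
(\eta,m,y_i)\to V_L(\eta,m,y_i)V_R^\dagger .
\label{eq:rot}
\end{equation}
The idea of transforming the coefficient of the evanescent term appears in Refs.~\cite{Source,OV}. Put ${\cal V}=V_RP_R+V_LP_L$ and $\bar{\cal V}=V_L^\dagger P_R+V_R^\dagger P_L$. The BMHV algebra gives
\begin{equation}
\bar{\cal V}\bar\gamma_\mu{\cal V}=\bar\gamma_\mu,\qquad
\bar{\cal V}\,(V_L\eta V_R^\dagger)\hat\gamma_\mu P_R\,{\cal V}=\eta\hat\gamma_\mu P_R ,
\end{equation}
and similarly for $m$ and $y_i$. The fermion operators before and after the rotation are therefore related exactly by $K=\bar{\cal V}K'{\cal V}$, and the matrices ${\cal V},\bar{\cal V}$ cancel between adjacent propagators and vertices. In the one-loop vacuum diagram, the variation of ${\rm Tr}\ln K$ is a scaleless integral and vanishes. Thus the regularized amplitudes and their pole parts are covariant under Eq.~\eqref{eq:rot} \emph{with $\theta_G$ held fixed}, as conjectured in Ref.~\cite{Source}.

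We will compare Eq.~\eqref{eq:L} with a \emph{reference scheme} in strictly four dimensions, with parameters $(\theta,m,y,V)$. There the one-loop vacuum diagram has its standard value, so that $\bar\theta=\theta-\arg\Det m+\cdots$. All other diagrams are written in position space, with propagators in the external field, and are subtracted locally in a gauge-covariant and mass-independent way \cite{EGl,Zahn}. One may, for instance, regulate with powers of $Q^2(x_k-x_l)^2$ \cite{Speer}, using covariant point splitting for a line that closes on one vertex. Such a prescription acts only on the positions of the vertices, and is blind to flavor and chirality.

The reference scheme therefore respects Eq.~\eqref{eq:rot}, with $\theta\to\theta+\arg\Det(V_LV_R^\dagger)$. It also respects $CP$, which conjugates the couplings and reverses $\theta$. At each order, $\beta_\theta\equiv Q\,d\theta/dQ$ is then a \emph{rephasing-invariant, $CP$-odd polynomial in $y$, $y^\dagger$ and $\lambda$}.

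\section{Radiative corrections to QCD $\theta$ angle beyond two loops}
\label{sec:rad}

We now compute $\beta_\theta$ in the reference scheme. It depends neither on masses nor on fermions without Yukawa couplings, so we may choose a convenient infrared regulator. We add a copy $q'$ of the fermions with no Yukawa couplings, and take $M(\bar q_Lq'_R+\bar q'_Lq_R)+{\rm h.c.}$ as the only fermion mass term. We give the scalars the mass $M$ and drop the odd terms of $V$.

Then only chirality-preserving propagators join Yukawa vertices, so $y$ and $y^\dagger$ alternate along each fermion loop. The fermion mass is renormalized only through the Hermitian field factors, so its phase does not run. Since $\bar\theta$ is independent of $Q$, $\beta_\theta$ can be read from the logarithms in the multi-loop vacuum diagrams.

\subsection{Propagators in a constant field}

We work in Euclidean space, with Hermitian $\gamma_\mu$ and $\tr[\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma]=4\epsilon_{\mu\nu\rho\sigma}$. We take a constant field $g_sG^a_{\mu\nu}T^a=F_{\mu\nu}H$ along $H=T^3$, in the Fock--Schwinger gauge. On a field with $H$ eigenvalue (``charge'') $e$, $D_\mu=\partial_\mu-\frac{ie}{2}F_{\mu\nu}x_\nu$. Then
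\begin{equation}
\sla D^2=D^2+e\Sigma,\qquad \Sigma=\tfrac i2\gamma_\mu\gamma_\nu F_{\mu\nu},\qquad \Sigma^2=\tfrac12(F^2-\gamma_5\FF),
\end{equation}
where $F^2=F_{\mu\nu}F_{\mu\nu}$ and $\FF=F_{\mu\nu}\tilde F_{\mu\nu}$. For a single Dirac fermion of mass $m$, the one-loop vacuum energy density obeys
\begin{equation}
\frac{\partial{\cal E}}{\partial\arg m}=-i|m|^2\int_0^\infty\frac{d\tau\,e^{-\tau|m|^2}}{16\pi^2\tau^2}\,\frac{e^2\tau^2}{2}\tr[\gamma_5\Sigma^2]=\frac{ie^2\FF}{16\pi^2}.
\end{equation}
A triplet has $\sum e^2=1/2$ and contributes $-\arg m$ to $\bar\theta$. This fixes the sign and normalization
\begin{equation}
{\cal E}\supset-i\bar\theta\,\frac{\FF}{32\pi^2}.
\label{eq:norm}
\end{equation}

Let $z=x-x'$, $\Phi=\exp(\frac{ie}{2}x_\mu F_{\mu\nu}x'_\nu)$ and $\Delta_n=\int_0^\infty d\tau\,\tau^n(4\pi\tau)^{-2}e^{-\tau M^2-z^2/4\tau}$. The scalar propagator is $\Delta=\Phi\,(\Delta_0+h+\cdots)$, where $h$ is quadratic in $F$ and contains no $\epsilon$ tensor \cite{NSVZ}. The chirality-preserving fermion propagator is $S=-\sla D(M^2-\sla D^2)^{-1}$. We expand it using
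\begin{gather}
D_\mu\Phi=-\tfrac{ie}{2}(Fz)_\mu\Phi,\qquad \partial_\mu\Delta_{n+1}=-\tfrac12z_\mu\Delta_n,\nonumber\\
\sla z\Sigma=i\gamma\!\cdot\!(\tilde Fz)\gamma_5-i\gamma\!\cdot\!(Fz),\qquad \tilde F_{\mu\rho}F_{\rho\nu}=-\tfrac14\delta_{\mu\nu}\FF ,
\end{gather}
with $(Fz)_\mu=F_{\mu\nu}z_\nu$. Through second order in $F$,
\begin{equation}
S=\Phi\Big\{-\sla\partial(\Delta_0+h)+\frac{ie}{2}\gamma\!\cdot\!(\tilde Fz)\gamma_5\Delta_0+\frac{e^2}{8}\big[F^2\sla z+4\gamma\!\cdot\!(FFz)\big]\Delta_1\Big\}.
\label{eq:S}
\end{equation}

Since ${\cal E}$ is rotation invariant, we may average over the orientation of $F$. The parts of the averages proportional to $\FF$ are
\begin{equation}
F_{\mu\nu}F_{\rho\sigma},\ \tilde F_{\mu\nu}\tilde F_{\rho\sigma}\to\frac{\FF}{12}\epsilon_{\mu\nu\rho\sigma},\qquad
F_{\mu\nu}\tilde F_{\rho\sigma}\to\frac{\FF}{12}(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho}).
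\label{eq:avg}
\end{equation}
The second-order terms in $\Delta/\Phi$ and $S/\Phi$ therefore never contribute to $\bar\theta$. At short distances the remaining terms are
\begin{equation}
\Delta\simeq\frac{\Phi}{4\pi^2z^2},\qquad S\simeq\frac{\Phi}{2\pi^2z^4}\Big[\sla z+\frac{ie}{4}z^2\,\gamma\!\cdot\!(\tilde Fz)\gamma_5\Big],
\label{eq:short}
\end{equation}
with relative corrections of order $M^2z^2\ln(M^2z^2)$.

Two consequences will be used repeatedly. First, the two-loop vacuum diagram and the one-loop self-energy of a singlet scalar have no $\FF$ term. They depend on a single vector $z$, their phases cancel, and $(\tilde Fz)_\mu(\tilde Fz)_\rho\to0$. Second, with definite charges on all lines, a diagram is a flavor factor times an integral, and by $CP$ only the imaginary part of the flavor factor contributes.

\subsection{Three-loop contribution}

A contributing diagram must contain a fermion loop. Up to three loops, all such multi-loop diagrams but one are rings of one or two one-loop self-energies. Their flavor factors are traces of one or two Hermitian matrices, and are real.

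The exception is the crossed diagram. Its fermion loop passes through $x_1,\dots,x_4$, and its scalar lines join $x_1$ to $x_3$ and $x_2$ to $x_4$:
\begin{align}
{\cal E}^{(3)}=\frac12\sum_eW(e)\int d^4x_1d^4x_3d^4x_4\,&\tr\big[P_RS(x_1,x_2)S(x_2,x_3)S(x_3,x_4)S(x_4,x_1)\big]\nonumber\\
&\times\Delta(x_3,x_1)\Delta(x_4,x_2).
\label{eq:E3}
\end{align}
Here $W(e)$ is the part of $\tr[y_iy_k^\dagger y_iy_k^\dagger]$ in which the four fermion lines have charges $e=(e_1,\dots,e_4)$. The scalars have charges $s=e_1-e_4=e_2-e_3$ and $s'=e_2-e_1$.

With $x_{kl}=x_k-x_l$, let $a,b,c,d=x_{12},x_{23},x_{34},x_{41}$ and $u=x_{13}$, $v=x_{24}$. We write $(ab)=a\cdot b$ and
\begin{equation}
[ab,cd]=(ac)(bd)-(ad)(bc),\qquad T(a,b,c,d)=(ab)(cd)-[ab,cd],
\end{equation}
so that $\tr[P_R\sla a\sla b\sla c\sla d]=2T+2\epsilon(a,b,c,d)$. The six phases multiply to $\exp(\frac i4F_{\mu\nu}\omega_{\mu\nu})$, where $(x\wedge x')_{\mu\nu}=x_\mu x'_\nu-x_\nu x'_\mu$ and
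\begin{equation}
\omega=e_1\,x_1\wedge x_2+e_2\,x_2\wedge x_3+e_3\,x_3\wedge x_4+e_4\,x_4\wedge x_1+s\,x_3\wedge x_1+s'\,x_4\wedge x_2 .
\end{equation}

The vectors $a,b,c,d$ and the bivector $\omega$ lie in a three-dimensional subspace, so any $\epsilon$ tensor saturated with them vanishes. Two kinds of term survive Eq.~\eqref{eq:avg}. In one, two propagators supply $\tilde F$ and the trace supplies $\epsilon$. In the other, one propagator supplies $\tilde F$ and the phase supplies $F$. With Eq.~\eqref{eq:short}, the $\FF$ part of the integrand is $\FF\,I/[48(2\pi^2)^4(4\pi^2)^2]$, where
\begin{align}
I={}&\frac{\cal N}{a^4b^4c^4d^4u^2v^2},\nonumber\\
{\cal N}={}&-(e_1e_2a^2b^2+e_3e_4c^2d^2)[ab,cd]-(e_1e_3a^2c^2+e_2e_4b^2d^2)[ac,bd]\nonumber\\
&-(e_1e_4a^2d^2+e_2e_3b^2c^2)[ad,bc]+e_1a^2T(\omega a,b,c,d)-e_2b^2T(a,\omega b,c,d)\nonumber\\
&+e_3c^2T(a,b,\omega c,d)-e_4d^2T(a,b,c,\omega d).
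\label{eq:N}
\end{align}

This integrand has no subdivergence. When two points approach, the singularity is at most $|z|^{-3}$. When three points approach, say $a,b=O(\delta)$, both $c\wedge d$ and $\omega$ are $O(\delta)$. Hence ${\cal N}=O(\delta^3)$ and $I=O(\delta^{-7})$, which is integrable in eight dimensions. The same estimates hold for the massive propagators. Consistently, the counterterm diagrams do not contribute: they are two-loop diagrams with a modified vertex, or have real flavor factors.

Only the overall logarithm remains. Let $\rho^2=\sum_{k<l}x_{kl}^2$. For a function $g$ homogeneous of degree $-12$, define $\av g$ by
\begin{equation}
\int d^4x_1d^4x_3d^4x_4\;g=(2\pi^2)^3\av g\int d\ln\rho .
\end{equation}
The number $\av g$ can be computed by holding any length fixed in place of $\rho$. With a cutoff $\rho>1/\Lambda$, Eqs.~\eqref{eq:norm} and \eqref{eq:E3} give
\begin{equation}
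\delta\theta^{(3)}=\frac{8i}{3(16\pi^2)^2}\sum_eW(e)\av I\,\ln\frac\Lambda M+\text{finite}.
\label{eq:log}
\end{equation}
Any mass-independent subtraction replaces $\Lambda$ by a constant times $Q$.

Now $\av I$ is a quadratic form in $s$, $s'$ and $\bar e=e_1+e_3$. Equation~\eqref{eq:N} has three symmetries under relabeling of the vertices, and each leaves $\bar e$ fixed:
\begin{itemize}
\item The shift $x_k\to x_{k+2}$ sends $(s,s')\to(-s,-s')$ and preserves ${\cal N}$.
\item The reflection $x_1\leftrightarrow x_3$ sends $(s,s')\to(s,-s')$ and preserves ${\cal N}$.
\item The shift $x_k\to x_{k+1}$ sends $(s,s')\to(s',-s)$ and reverses the sign of ${\cal N}$.
\end{itemize}
Hence $\av I\propto s^2-s'^2$, and one charge assignment determines it.

We choose $e=(1,1,0,0)$, for which $s=1$, $s'=0$ and $\omega=a\wedge b$. Then
\begin{equation}
{\cal N}_\triangle=-a^2b^2[ab,cd]+(a^2+b^2)\big\{(ab)\,T(a,b,c,d)-a^2b^2(cd)\big\}.
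\label{eq:Ntri}
\end{equation}
The point $x_4$ now has only neutral lines. It is integrated by the star--triangle relation \cite{DPP}
\begin{equation}
\int d^4x_4\,\frac{\sla c\,\sla d}{c^4d^4v^2}=\pi^2\frac{\sla b\,\sla a}{a^2b^2u^2},
\label{eq:star}
\end{equation}
which can be verified by applying $\sla\partial_3$ to both sides. It replaces $(c,d)$ by $(b,a)$ in ${\cal N}_\triangle$. The braces then vanish, and
\begin{equation}
\int d^4x_4\,I_\triangle=\pi^2\,\frac{a^2b^2-(ab)^2}{a^4b^4u^4}.
\label{eq:pos}
\end{equation}
This is non-negative, so the logarithm cannot cancel. We set $|a|=1$, $|b|=r$ and use $\int_0^\pi d\vartheta\,\sin^4\vartheta\,(1+r^2+2r\cos\vartheta)^{-2}=\frac{3\pi}{8}\max(1,r)^{-4}$. This gives
\begin{equation}
\av{I_\triangle}=\frac{\pi^2}{(2\pi^2)^2}\,4\pi\,\frac{3\pi}{8}\int_0^\infty\frac{r\,dr}{\max(1,r)^4}=\frac38,
\qquad\text{so}\qquad \av I=\frac38(s^2-s'^2).
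\label{eq:38}
\end{equation}

The sum $\sum_eW(e)s^2$ equals $(H^2)_{ij}\tr[y_iy_k^\dagger y_jy_k^\dagger]$, and $\sum_eW(e)s'^2$ is its complex conjugate. The scale independence of $\theta(Q)+\delta\theta^{(3)}$ then requires
\begin{equation}
\beta_\theta^{(3)}=\frac{2}{(16\pi^2)^2}(H^2)_{ij}\im\tr\big[y_iy_k^\dagger y_jy_k^\dagger\big].
\label{eq:b3}
\end{equation}
By color invariance $H^2$ may be replaced by $C/8$, which gives the coefficient in Eq.~\eqref{eq:main3}.

As an example, take a quark $q$, a singlet fermion $\psi$, a complex singlet $\varphi$ and a triplet scalar $\tilde q$, with
\begin{equation}
-{\cal L}\supset y\,\varphi\,\bar q_Lq_R+\kappa\,\varphi^\dagger\bar\psi_L\psi_R+h_1\,\tilde q^\dagger\bar\psi_Lq_R+h_2\,\tilde q\,\bar q_L\psi_R+{\rm h.c.}
\label{eq:ex}
\end{equation}
Here $C_{ij}\tr[y_iy_k^\dagger y_jy_k^\dagger]=8h_1h_2y^*\kappa^*$, so $\beta^{(3)}_\theta=2\im(h_1h_2y^*\kappa^*)/(16\pi^2)^2$.

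\subsection{Four-loop contribution for singlet scalars}

Let all scalars be singlets and all fermions triplets, so that $\beta_\theta^{(3)}=0$. Since $\tr H=0$, both powers of $F$ attach to the same quark loop. We classify the four-loop diagrams by the number of Yukawa vertices on this loop.

\emph{Two vertices.} The loop is a one-loop scalar self-energy and has no $\FF$ term.

\emph{Six vertices.} The scalar lines pair the vertices of a hexagon. Up to rotation, the pairings are $(12)(34)(56)$, $(12)(36)(45)$, $(12)(35)(46)$, $(15)(24)(36)$ and $(14)(25)(36)$. Each is invariant under $k\to3-k$ modulo 6. This map reverses the order and exchanges $y$ with $y^\dagger$, so it conjugates the trace. All these flavor factors are real.

\emph{Four vertices.} If the four scalar lines meet at a quartic vertex, the flavor factor is real because $\lambda$ is totally symmetric. Otherwise there are two scalar lines, and one carries a one-loop self-energy, which is a real symmetric matrix. If the lines do not cross, the flavor factor is the trace of two Hermitian matrices and is real.

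What remains is Eq.~\eqref{eq:E3} with one scalar propagator corrected at one loop. At short distances the renormalized propagator is
\begin{equation}
\Delta_{ij}\simeq\frac{\delta_{ij}-\gamma_{ij}\,[\ln(Q^2z^2)+{\rm const}]}{4\pi^2z^2},\qquad
\gamma_{ij}=\frac{6}{16\pi^2}\re\tr_f[y_iy_j^\dagger],
\label{eq:dressed}
\end{equation}
where $\gamma$ is the usual anomalous dimension. The logarithm does not affect the convergence estimates above.

Let $I_\square$ denote $I$ for $e=(1,1,1,1)$. By Eq.~\eqref{eq:38}, $\av{I_\square}=0$. There is thus no double logarithm, and the constant in Eq.~\eqref{eq:dressed} drops out. The shift $x_k\to x_{k+1}$ reverses $I_\square$, exchanges $u^2$ and $v^2$, and preserves $\rho$. Therefore
\begin{equation}
\av{I_\square\ln\frac{u^2}{\rho^2}}=-\av{I_\square\ln\frac{v^2}{\rho^2}}=\frac J2,\qquad
J\equiv\av{I_\square\ln\frac{u^2}{v^2}}=1+\frac32\zeta(3),
\label{eq:J}
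\end{equation}
with the value derived in the Appendix. The correction on the line $u$ has the flavor and color factor $Z=\frac12\gamma_{ij}\tr_f[y_iy_k^\dagger y_jy_k^\dagger]$, and that on $v$ has $Z^*$. In place of Eq.~\eqref{eq:log} we obtain
\begin{equation}
\delta\theta^{(4)}=\frac{8i}{3(16\pi^2)^2}\Big(-\frac J2\Big)(Z-Z^*)\ln\frac\Lambda M+\text{finite}.
\end{equation}

This logarithm is the only scale dependence that $\theta$ must cancel. Indeed, the full $Q$ dependence of the corrected propagator, including its running mass, is a multiplication by a constant matrix. This factor and the running of $y$ multiply the three-loop integral with equal masses and $e=(1,1,1,1)$. With our symmetric cutoff, that integral vanishes by the same shift. Hence
\begin{equation}
\beta_\theta^{(4)}=-\frac{8J\,\im Z}{3(16\pi^2)^2}
=-\frac{8+12\zeta(3)}{(16\pi^2)^3}\re\tr_f[y_iy_j^\dagger]\,\im\tr_f[y_iy_k^\dagger y_jy_k^\dagger].
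\label{eq:b4}
\end{equation}
The invariant vanishes for one flavor or one scalar, but not for two of each. For $y_1=y\,{\rm diag}(1,1)$ and $y_2=y\,{\rm diag}(1,2i)$ it equals $-12|y|^6$.

\section{Removal of unphysical contributions at all orders}
\label{sec:rem}

We return to the BMHV scheme, and use two standard results.
\begin{itemize}
\item[(a)] Two renormalizations of the same diagrams, each by local subtractions obeying power counting, differ by finite local counterterms obeying the same power counting \cite{EGl,Hepp}.
\item[(b)] Minimal subtraction in the BMHV scheme is such a renormalization \cite{BM}. As $\epsilon\to0$, a minimally subtracted evanescent vertex is equivalent to a sum of local four-dimensional vertices, with coefficients that start at one loop \cite{Bonneau}.
\end{itemize}
We claim that the renormalized BMHV amplitudes equal those of the reference scheme, up to a rescaling of the fields, for suitable reference parameters $(\theta',m',y',V')$. These are formal series in the BMHV parameters. The parameters $m',y',V'$ transform like $m,y,V$, and
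\begin{equation}
\theta'=\theta_G+\arg\Det\eta+f(y,\lambda,\eta,\xi^\phi),
\label{eq:thetap}
\end{equation}
where $f$ is rephasing invariant, mass independent and starts at two loops.

The proof is by induction on the loop order. At tree level the primed and unprimed parameters agree. Suppose the one-particle-irreducible functions have been matched through $\ell-1$ loops. By (a) and (b), their difference at $\ell$ loops is a local Hermitian Lagrangian of dimension at most four. It is gauge invariant and polynomial in the masses, because both schemes are gauge covariant and mass independent. It therefore consists of kinetic, mass, Yukawa and potential terms, and of $G^2$ and $G\tilde G$. A Hermitian rescaling of the fields removes the kinetic terms, and shifts of the parameters, including the coefficient of $G^2$, remove the rest. The shift of $\theta'$ is dimensionless and hence mass independent.

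By Section~\ref{sec:L}, both sets of diagrams are covariant under Eq.~\eqref{eq:rot}, and so are the shifts. The only exception is the one-loop vacuum diagram. In the BMHV scheme it gives $-\arg\Det m+f_1(\eta)$, with $f_1$ mass independent, and this sum is invariant. Thus
\begin{equation}
f_1(V_L\eta V_R^\dagger)=f_1(\eta)+\arg\Det(V_LV_R^\dagger).
\end{equation}
A rotation makes $\eta$ diagonal and positive, and there $f_1=0$ by $CP$. Hence $f_1=\arg\Det\eta$, which proves the claim. In particular, the whole anomalous shift of $\theta'$ is carried by $\arg\Det\eta$, with no higher-order correction.

Now change $Q$ and let all BMHV parameters run, including $\eta$ and $\xi^\phi$. The amplitudes change only by field renormalization. The primed parameters therefore obey the renormalization-group equations of the reference scheme, up to a flavor rotation. All field rescalings used have positive determinant in each color representation, so this rotation has unit determinant and does not act on $\theta'$. We conclude that, to all orders,
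\begin{equation}
Q\frac{d\theta'}{dQ}=\beta_\theta(y',\lambda').
\label{eq:RG}
\end{equation}
At the first nonvanishing order $y'$ may be replaced by $y$. Equations~\eqref{eq:b3} and \eqref{eq:b4} then give Eqs.~\eqref{eq:main3} and \eqref{eq:main4}.

For one quark and one real singlet scalar, every rephasing-invariant polynomial is a function of $|y'|^2$ and $\lambda'$, and is $CP$ even. Thus $\beta_\theta=0$ identically. This establishes the expectation of Ref.~\cite{Source} to all orders in $y$ and $\lambda$.

Finally, we evaluate the first term of $f$ for triplets and singlet scalars, at unitary $\eta$ and $\xi^\phi=0$. The only $CP$-odd single trace of order $y^2$ is $\im\tr_f[(y_i\eta^\dagger)^2]$, so one flavor with $\eta=1$ and real $m$ suffices. The two-loop integrand of Ref.~\cite{Source} has the numerator $m^2+\hat p\cdot\hat q$. The $m^2$ term has no overall divergence, and equals its reference value up to the shift $m\to m'$. The evanescent term determines $f$, and we may set the scalar mass to zero in it. With Schwinger parameters, and in units of $\im(y^2)/16\pi^2$, it is
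\begin{equation}
\frac{\epsilon}{2}(4\pi\mu^2)^{2\epsilon}\int_0^\infty d^3\tau\,\frac{(\tau_1+\tau_2)^2\tau_3\,e^{-m^2(\tau_1+\tau_2)}}{(\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1)^{3-\epsilon}}=\frac{B^2}{2\epsilon(1-\epsilon)(2-\epsilon)},
\end{equation}
where $\mu$ is the 't~Hooft scale and $B=\Gamma(1+\epsilon)(4\pi\mu^2/m^2)^\epsilon$. The counterterm $-y^2/(32\pi^2\epsilon)$ for $\eta$ adds $-B/2\epsilon$. The sum is $-1/(4\epsilon)+3/8+O(\epsilon)$, so
\begin{equation}
f=\frac38\,\frac{\im\tr_f[(y_i\eta^\dagger)^2]}{16\pi^2}+\cdots .
\end{equation}
The pole agrees with Ref.~\cite{Source}. The constant is quoted there as $5/8$, but the intermediate expansions in that paper combine to $\frac{\epsilon}{4-2\epsilon}(-\epsilon^{-2}+2\epsilon^{-1})$, which also gives $3/8$. The difference does not affect scale independence at two loops. It does at three loops, where $f$ itself runs.

\section{Conclusions and discussion}
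\label{sec:con}

We have shown that the evanescent contributions in the BMHV scheme are absorbed into $\theta'$ and the four-dimensional couplings at every order in the Yukawa and scalar couplings. The scale independence of $\theta'$ is exact in the one-flavor model, but is special to it. It fails at three loops with colored scalars, and at four loops with two quarks and two singlet scalars. In the model of Eq.~\eqref{eq:ex}, $\theta'$ changes by about $8\times10^{-5}\im(h_1h_2y^*\kappa^*)$ per $e$-fold of scale. An estimate of $\bar\theta$ based only on the running of the quark mass phases misses this contribution.

According to Ref.~\cite{VV}, the three-loop term in a general renormalizable theory, with dynamical gauge fields and chiral fermions, is a single structure with a model-independent coefficient. Equation~\eqref{eq:b3} therefore fixes it in general. For Weyl fermions with ${\cal L}\supset-\frac12\psi\,Y_i\phi_i\,\psi+{\rm h.c.}$, the trace over a Dirac pair is twice our trace. For a simple gauge group $G$ this gives
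\begin{equation}
\beta_\theta^{(3)}=\frac{C_{ij}\im\tr[Y_iY_k^\dagger Y_jY_k^\dagger]}{(16\pi^2)^2\dim G}.
\end{equation}
The sign convention is that a mass multiplying the same bilinear $\psi\psi$ enters $\bar\theta$ with minus its phase.

The Weyl consistency conditions \cite{Osborn,KZ,VV} offer a cross-check. We only outline it, and nothing above depends on it. At leading order they require $\sum_K{\cal G}_{\theta K}\beta^K=0$, where ${\cal G}_{KL}/x^8$ is the two-point function of the operators conjugate to the couplings. Take Eq.~\eqref{eq:ex} with color replaced by a dynamical $U(1)$ of coupling $g$, and unit charges. Free propagators give ${\cal G}_{\theta\theta}=12g^4/[\pi^4(16\pi^2)^2]$ and ${\cal G}_{yy^*}=1/(8\pi^6)$. Near $O=\varphi\,\bar q_Lq_R$, each charged fermion produces the field $A_\mu=ig^2x_\nu[\gamma_\nu,\gamma_\mu]/(16\pi^2x^2)$. The Chern--Simons flux of the cross term adds $6ig^4O/(16\pi^2)^2$ as a contact term to the product of $O$ with $-i\FF/32\pi^2$. This gives ${\cal G}_{\theta y}=6ig^4y^*{\cal G}_{yy^*}/(16\pi^2)^2$. Terms with both photons on one line cancel between the two vertices that the line joins. With $\beta_y\supset2h_1h_2\kappa^*/16\pi^2$, the condition yields
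\begin{equation}
\beta_\theta=\frac{\im(y^*\beta_y)}{8\pi^2}=\frac{4\im(h_1h_2y^*\kappa^*)}{(16\pi^2)^2}.
\end{equation}
This agrees in sign and magnitude with Eq.~\eqref{eq:b3} for unit charge.

Our all-order argument does not include gluon loops. These cannot modify Eq.~\eqref{eq:b4} in a scheme that respects rephasing and $CP$, since a four-loop diagram with an internal gluon has at most four Yukawa vertices, and for singlet scalars its flavor factor is real. The four-loop coefficient has been checked only by the two symmetry tests in the Appendix. We have not computed the four-loop terms with colored scalars.

\appendix
\section{Evaluation of $J$}

The integrand $I$ is quadratic in the charges. Hence the sum of $I$ over $e=(1,1,1,1)$, $(1,0,-1,0)$ and $(0,1,0,-1)$ equals its sum over the four cyclic permutations of $(1,1,0,0)$. A cyclic shift reverses both $I$ and $\ln(u^2/v^2)$. With $I_\diamond$ denoting $I$ for $e=(1,0,-1,0)$,
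\begin{equation}
J=4J_\triangle-2J_\diamond,\qquad J_{\triangle,\diamond}=\av{I_{\triangle,\diamond}\ln(u^2/v^2)}.
\label{eq:split}
\end{equation}

We set $x_2=0$ and $x_k=r_kn_k$ with unit vectors $n_k$, and use the Gegenbauer technique \cite{CKT}. With $\chi_N(\cos\vartheta)=\sin N\vartheta/\sin\vartheta$ and $\varrho=r_</r_>$,
\begin{equation}
\frac1{x_{kl}^2}=\frac{1}{r_kr_l}\sum_{N\ge1}\varrho^N\chi_N,\qquad
\ln x_{kl}^2=\ln r_>^2+\frac{\varrho^2}{2}+\sum_{N\ge2}\Big(\frac{\varrho^{N+1}}{N+1}-\frac{\varrho^{N-1}}{N-1}\Big)\chi_N .
\label{eq:geg}
\end{equation}
The average of $\chi_N(n_1\cdot n_4)\chi_{N'}(n_4\cdot n_3)$ over $n_4$ is $\delta_{NN'}\chi_N(n_1\cdot n_3)/N$. For $w_k=(N-1)^{-k}+(-1)^k(N+1)^{-k}$, partial fractions give
\begin{equation}
\sum_{N\ge2}\frac{w_k}{N}=\frac12,\quad\frac34,\quad2\zeta(3)-\frac{15}{8},\quad\frac{47}{16}-2\zeta(3)\qquad(k=1,2,3,4).
\label{eq:sums}
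\end{equation}

\subsection{The triangle}

Equation~\eqref{eq:pos} is symmetric in the three sides $a,b,u$, so $\av{I_\triangle\ln(u^2/r_1r_3)}=0$. It remains to compute $\av{I_\triangle\ln(v^2/r_1r_3)}$. Let $z=n_1\cdot n_3$, $t=\ln(r_1/r_3)$ and $\Omega=\frac12[\sla n_3,\sla n_1]$, with primes denoting $\partial_z$.

We average $1/(c^2d^2)$ over $n_4$ and apply $-\frac14\sla\partial_3\sla\partial_1$. The result vanishes if $r_4$ lies between $r_1$ and $r_3$. Otherwise it is
\begin{equation}
\frac{\sla c\,\sla d}{c^4d^4}\to-\frac{1}{2(r_1r_3r_4)^2}\sum_{k\ge1}\Big(\frac{r_4^2}{r_1r_3}\Big)^{\pm k}\big(k\chi_{k\pm1}\pm\Omega\,\chi'_{k\pm1}\big),
\end{equation}
with the upper sign if $r_4$ is the smallest radius and the lower sign if it is the largest. Radial integration without the logarithm reproduces Eq.~\eqref{eq:star}. With the logarithm it gives
\begin{gather}
\int d^4x_4\frac{\sla c\,\sla d}{c^4d^4v^2}\ln\frac{v^2}{r_1r_3}=\frac{2\pi^2}{(r_1r_3)^2}\big[z\Psi-(1-z^2)\Psi'+\Omega\,(z\Psi)'\big],\nonumber\\
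\Psi=\sum_{k\ge1}\Psi_k\chi_k,\qquad\Psi_k=\frac{1+k|t|}{2k^2}e^{-k|t|}.
\end{gather}
We insert this in Eq.~\eqref{eq:Ntri} and use $r_1r_3/u^2=(2\cosh t-2z)^{-1}=\sum_le^{-l|t|}\chi_l$. With an overline for the angular average,
\begin{equation}
\av{I_\triangle\ln\frac{v^2}{r_1r_3}}=\int dt\;\overline{(1-z^2)\Big[\Psi'+(z\Psi'-\Psi)\sum_{l\ge1}e^{-l|t|}\chi_l\Big]} .
\label{eq:triint}
\end{equation}
The required identities, with $\chi_{-1}=-\chi_1$, are
\begin{gather}
\overline{(1-z^2)\chi_k'}=\tfrac32\delta_{k2},\qquad \int dt\,\Psi_ke^{-l|t|}=\frac{2k+l}{k^2(k+l)^2},\nonumber\\
(1-z^2)(z\chi_k'-\chi_k)=\tfrac14\big[(k+2)\chi_{k-2}-(k-2)\chi_{k+2}\big].
\end{gather}
The first term of Eq.~\eqref{eq:triint} gives $3/8$. In the second, $k=l=1$ gives $-9/16$, and the pairs $(k,l)=(N\pm1,N\mp1)$ give $\frac14\sum_{N\ge2}w_2/N=3/16$. The total is zero, so $J_\triangle=0$.

\subsection{The quadrilateral}

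For $e=(1,0,-1,0)$ we have $\omega=b\wedge d$, and Eq.~\eqref{eq:N} reduces to
\begin{equation}
{\cal N}_\diamond=a^2c^2\big\{(ab)(cd)-(ad)(bc)\big\}+(a^2-c^2)\big\{b^2(ad)(cd)-d^2(ab)(bc)\big\}.
\end{equation}
This is odd under $b\leftrightarrow d$ and under $a\leftrightarrow c$, and each of these exchanges $u^2$ with $v^2$. We set $r_4=1$, $X=r_1^2$ and $Y=r_3^2$. It follows that
\begin{equation}
\av{I_\diamond}=0,\qquad J_\diamond=2\av{I_\diamond\ln X}=2\av{I_\diamond\ln Y}.
\label{eq:tests}
\end{equation}
We compute all three averages separately, which provides two tests.

Each of the six terms of $I_\diamond$ reduces to Eq.~\eqref{eq:geg} through
\begin{gather}
\frac{(ab)}{u^2}=\frac12-\frac{X+Y}{2u^2},\quad
\frac{(ad)}{d^4}=\frac{r_1}{2}\partial_{r_1}\frac1{d^2},\quad
\frac{(bc)}{c^4}=\frac{r_3}{2}\partial_{r_3}\frac1{c^2},\quad
\frac{(bc)}{c^2}=-\frac{r_3}{2}\partial_{r_3}\ln c^2,\nonumber\\
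\frac{c_\mu}{c^2}=-\frac12\partial_{4\mu}\ln c^2,\qquad
\frac{c_\mu}{c^4}=\frac12\partial_{4\mu}\frac1{c^2},\qquad
\frac{d_\mu}{d^4}=-\frac12\partial_{4\mu}\frac1{d^2},\nonumber\\
\frac{(ad)\,d_\mu}{d^4}=\frac14(r_1\partial_{r_1}-1)\partial_{4\mu}\ln d^2+\frac{x_{4\mu}}{2d^2}.
\end{gather}
In the $N$th harmonic, $\partial_4g_1\cdot\partial_4g_2$ becomes $\partial_{r_4}g_1\,\partial_{r_4}g_2+(N^2-1)g_1g_2$. For a weight $P(X,Y)$ we obtain
\begin{equation}
\av{I_\diamond P}=\frac1{16}\sum_{N\ge1}\frac1N\int\frac{dX}{X}\frac{dY}{Y}\,R_N\,P .
\end{equation}

For $N\ge2$, write $R_N=[\min(1,X,Y)/\max(1,X,Y)]^N\hat R$ and $n=N\,{\rm sgn}(X-1)$. If $X$ and $Y$ lie on the same side of 1,
\begin{equation}
\hat R=n(n+1)X-\frac{nY}{n-1}-\frac{2nX}{Y}+\frac{(n+2)Y}{X}-\frac{n(n+2)}{(n+1)X}+\frac nY+1-2n-n^2 .
\end{equation}
If they lie on opposite sides,
\begin{equation}
\hat R=\frac{nX}{Y}+\frac{(n+2)Y}{(n+1)X}+\frac nY-\frac1{n-1}.
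\end{equation}
A monomial $X^kY^l$ in $\hat R$ integrates to $\big(\frac1{n-k}+\frac1{n-l}\big)\frac1{n-k-l}$ in the first case and to $\frac1{(n-k)(n+l)}$ in the second. The logarithmic weights follow by differentiating with respect to $k$ or $l$.

For $N=1$ the integrands and their integrals are
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llrrr}
\toprule
region & $R_1$ & $P=1$ & $\ln X$ & $\ln Y$\\
\midrule
$X>Y>1$ & $-\frac6X+\frac2{XY}-\frac3{2X^2}+\frac{2Y}{X^2}$ & $-\frac{35}8$ & $-\frac{75}8$ & $-\frac{75}{16}$\\
$Y>X>1$ & $-\frac2Y+\frac1{Y^2}-\frac{2X}{Y^2}-\frac1{2XY}$ & $-3$ & $-3$ & $-\frac{45}8$\\
$X>1>Y$ & $-\frac YX-\frac Y{X^2}+\frac{3Y^2}{2X^2}$ & $-\frac98$ & $-\frac{17}{16}$ & $\frac{21}{16}$\\
$Y>1>X$ & $\frac{3X}{2Y}-\frac X{Y^2}-\frac{X^2}{Y^2}$ & $\frac34$ & $-\frac78$ & $\frac98$\\
$1>Y>X$ & $\frac{2X^2}Y+\frac{XY}2$ & $\frac54$ & $-\frac{15}8$ & $-\frac98$\\
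$1>X>Y$ & $Y-\frac{Y^2}2+XY+\frac{Y^2}X$ & $\frac{15}8$ & $-\frac{27}{16}$ & $-\frac{27}8$\\
\bottomrule
\end{tabular}
\end{center}
Adding $n=\pm N$ and using Eq.~\eqref{eq:sums}, we find
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llccc}
\toprule
$P$ & integral for $N\ge2$ & $\sum_{N\ge2}\frac1N(\cdots)$ & $N=1$ & $16\av{I_\diamond P}$\\
\midrule
$1$ & $10w_1-3w_3+\frac6{N^2}$ & $\frac{37}8$ & $-\frac{37}8$ & $0$\\
$\ln X$ & $5w_1+4w_2+4w_3+2w_4-\frac{10}{N^2}$ & $\frac{111}8-6\zeta(3)$ & $-\frac{143}8$ & $-4-6\zeta(3)$\\
$\ln Y$ & $-w_1+6w_2+2w_3-2w_4-\frac{14}{N^2}$ & $\frac{67}8-6\zeta(3)$ & $-\frac{99}8$ & $-4-6\zeta(3)$\\
\bottomrule
\end{tabular}
\end{center}
Both tests in Eq.~\eqref{eq:tests} are satisfied, and $J_\diamond=-\frac12-\frac34\zeta(3)$. Equation~\eqref{eq:split} then gives $J=1+\frac32\zeta(3)$.

\end{document}
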